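\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\shalf}{\tfrac{1}{2}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large
CLOSED SOLUTIONS OF GENERALIZED CALOGERO-SUTHERLAND MODELS \\[2mm]
--- $BC_N$ case with arbitrary internal states ---
}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{15mm}
\centerline{{\bf Abstract}}
\vspace{.5cm}

We derive a closed expression for a complete set of eigenfunctions of the
$BC_N$ Calogero-Sutherland model whose internal states form any
representation of the Weyl group. This covers the spinless, spin and
supersymmetric models. A state whose Young diagram has $k$ corners is
obtained from an eigenfunction of $A_{N-1}$ type by $\lceil k/2\rceil$
explicit commuting operators, whatever its level and the number of
particles. For spinless particles each operator is a shift of the
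collective field dressed by diagonal factors. The resulting sums over
chains of diagrams have $\lceil k/2\rceil$ steps, where earlier formulas
need at least $k$, and they reduce to one term for all Virasoro and $W_3$
singular vectors. The same formula diagonalizes an extension of the
Hamiltonian to any number of collective fields.

\end{titlepage}

The Calogero-Sutherland (CS) models~\cite{CS} are systems of $N$ particles
with inverse square interactions whose whole spectrum can be found. On a
circle the excited states are given by Jack polynomials, which are labelled
by Young diagrams $\la$~\cite{M}. Suppose that $\la$ has $k$ corners
(removable boxes), or equivalently $k$ different row lengths. Its Jack
polynomial is then the image of a single singular vector of the $W_{k+1}$
algebra under the collective field map~\cite{AMOS}.

Reflecting walls lead to the model of $BC_N$ type~\cite{OP}. Kojima and
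Ohta~\cite{KO} expanded its wave functions in these singular vectors. Their
coefficients obey a triangular master equation, which has to be solved for
one coefficient after another. Several closed expansions of the same wave
functions are also known: Macdonald's sum over standard
tableaux~\cite{BO}, a determinant whose size is set by the number of lower
states~\cite{DLM}, and Okounkov's binomial formula~\cite{O}. In the last of
these each coefficient is a sum over chains of diagrams, with one step for
each row of $\la$. The shortest chains known to us follow from the bulk
branching rule of Rains~\cite{R}, which treats equal rows together and
leaves $k$ steps.

These results concern spinless particles. The $BC_N$ model also has spin
versions~\cite{Y,EFGR} and a supersymmetric version~\cite{BTW}. Their
eigenfunctions can be found by triangularization~\cite{EFGR}, or built from
Opdam's nonsymmetric polynomials~\cite{Op}, for which Sahi gave a recursion
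and an expansion in monomials~\cite{S}. For the rational models, Baker and
Forrester obtained the nonsymmetric eigenfunctions by applying one
exponential operator to those of $A_{N-1}$ type~\cite{BF}. We know of no
published counterpart of this for the trigonometric model.

Our aim is to supply one. We construct a commuting family of operators, each
of which can be tuned to remove all unwanted states associated with two
corners of $\la$. A product of $\lceil k/2\rceil$ of them turns an
$A_{N-1}$ eigenfunction into an exact $BC_N$ eigenfunction, for any internal
states, and no recursion is left to solve.

We use the angles $\theta_i=2\pi q_i/L$ and measure energy in units of
$\shalf(2\pi/L)^2$. The Weyl group $W$ is generated by the exchanges
$s_{ij}$ and the reflections $r_i:\theta_i\to-\theta_i$, and we put
$\tilde s_{ij}=s_{ij}r_ir_j$. Let the internal states carry a finite
dimensional unitary representation $w\mapsto P_w$ of $W$, and let
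$P_{ij},\tilde P_{ij},P_i$ represent $s_{ij},\tilde s_{ij},r_i$. The wave
functions are $2\pi$-periodic and obey $\psi(w\theta)=P_w\psi(\theta)$. The
Hamiltonian is
\begin{align}
{\cal H}={}&-\sum_i\frac{\pa^2}{\pa\theta_i^2}
+\sum_{i<j}\left[\frac{\beta(\beta-P_{ij})}{2\sin^2\frac{\theta_i-\theta_j}{2}}
+\frac{\beta(\beta-\tilde P_{ij})}{2\sin^2\frac{\theta_i+\theta_j}{2}}\right]
\nonumber\\
&+\sum_i\left[\frac{g(g-P_i)}{4\sin^2\frac{\theta_i}{2}}
+\frac{g'(g'-P_i)}{4\cos^2\frac{\theta_i}{2}}\right],
\label{ham}
\end{align}
with $\beta>0$ and $g,g'>-\shalf$. The trivial representation gives the
model of ref.~\cite{KO}, with $g=\gamma+\delta$ and
$g'=\delta$.\footnote{The spinor states of the $B_N$ and $D_N$ models, left
aside in ref.~\cite{KO}, are obtained by replacing a vanishing $g$ or $g'$
by 1. This does not change the spinless potential.} The representation
$({\mathbb C}^n)^{\otimes N}$ gives the spin models, with any reflection
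matrix of square one. The exterior algebra of ${\mathbb C}^N$ gives the
supersymmetric model.

Let us introduce
\begin{gather}
y_i=\sin^2\frac{\theta_i}{2},\qquad w_i=\shalf\sin\theta_i,\qquad
y_{ij}=y_i-y_j,\qquad \pa_i=\frac{\pa}{\pa y_i},\nonumber\\
h=g+g',\qquad \kappa=\frac{g-g'}{2},\qquad \rho_i=\frac h2+\beta(N-i).
\end{gather}
The spinless ground state and its energy are~\cite{OP}
\begin{equation}
\Delta=\prod_i y_i^{g/2}(1-y_i)^{g'/2}\prod_{i<j}|y_{ij}|^\beta,
\qquad E_0=\sum_i\rho_i^2 .
\end{equation}
For an internal vector $v$ and a trigonometric polynomial $f$, we set
\begin{equation}
\psi(\theta)=\Delta\sum_{w\in W}f(w\theta)\,P_w^{-1}v .
\label{psi}
\end{equation}
On $\psi$ each $P$ in (\ref{ham}) may be replaced by the corresponding
operator on the coordinates. Hence ${\cal H}\psi=(E_0+E)\psi$ whenever
$Hf=Ef$, where
\begin{align}
H={}&-\sum_i\left(\frac{\pa^2}{\pa\theta_i^2}
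+2\frac{\pa\ln\Delta}{\pa\theta_i}\frac{\pa}{\pa\theta_i}\right)
+\sum_i\left(\frac{g}{4y_i}+\frac{g'}{4(1-y_i)}\right)(1-r_i)\nonumber\\
&+\frac\beta2\sum_{i<j}\left[\frac{1-s_{ij}}{\sin^2\frac{\theta_i-\theta_j}{2}}
+\frac{1-\tilde s_{ij}}{\sin^2\frac{\theta_i+\theta_j}{2}}\right].
\end{align}
The functions (\ref{psi}) span a dense subspace of the Hilbert space. It is
therefore enough to find a basis of the trigonometric polynomials that
consists of eigenfunctions of $H$.

Since $H$ commutes with every $r_i$, we may take $f$ odd in $\theta_i$ for
$i$ in a set $I$ and even in the other angles. Put $\eps_i=1$ for $i\in I$
and $\eps_i=0$ otherwise, and write $y_I=\prod_{i\in I}y_i$, and similarly
for other products. Then
\begin{equation}
f=\frac{w_I}{y_I}\,F(y),\qquad F\in y_I\,{\mathbb C}[y_1,\dots,y_N].
\label{sector}
\end{equation}
With $S_i=y_i(y_i-1)=-w_i^2$, we have
$\pa^2/\pa\theta_i^2=-S_i\pa_i^2-(y_i-\shalf)\pa_i$, and the prefactor in
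(\ref{sector}) shifts $\pa_i$ to $\pa_i+\eps_i/2S_i$. In the exchange terms
we use $\tilde s_{ij}f=(-1)^{\eps_i+\eps_j}s_{ij}f$ and
\[
\sin^2\frac{\theta_i\pm\theta_j}{2}=y_i+y_j-2y_iy_j\pm2w_iw_j ,
\]
the product of these two expressions being $y_{ij}^2$. We find that $H$ acts
on $F$ as
\begin{align}
H_I={}&\sum_i\left[S_i\pa_i^2+\big((h+1)y_i-g-\shalf+\eps_i\big)\pa_i
+\frac{\eps_i(g-\shalf)}{y_i}\right]\nonumber\\
&+\beta\sum_{i<j}\left[2\,\frac{S_i\pa_i-S_j\pa_j}{y_{ij}}
+\frac{y_i+y_j-2y_iy_j+(\eps_i-\eps_j)y_{ij}}{y_{ij}^2}(1-s_{ij})\right],
\label{hi}
\end{align}
where $s_{ij}$ now exchanges $y_i$ and $y_j$ in $F$.

The part of (\ref{hi}) that preserves the degree does not depend on $I$. It
is the effective Hamiltonian of $A_{N-1}$ type,
\begin{equation}
D=\sum_i\big(y_i^2\pa_i^2+(h+1)y_i\pa_i\big)
+2\beta\sum_{i<j}\left[\frac{y_i^2\pa_i-y_j^2\pa_j}{y_{ij}}
-\frac{y_iy_j}{y_{ij}^2}(1-s_{ij})\right].
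\label{dd}
\end{equation}
To identify the rest, define
\begin{equation}
d=\sum_i\pa_i,\qquad d_I=y_I\,d\,y_I^{-1}=d-\sum_i\frac{\eps_i}{y_i}.
\end{equation}
The commutator with $d$ differentiates the coefficients of $D$ under a
common translation, while
$[s_{ij},\sum_l\eps_l/y_l]=(\eps_i-\eps_j)y_{ij}s_{ij}/y_iy_j$. This gives
\begin{align*}
\shalf[d_I,D]={}&\sum_i\left[y_i\pa_i^2
+\Big(\frac{h+1}{2}-\eps_i\Big)\Big(\pa_i-\frac{\eps_i}{y_i}\Big)\right]\\
&+\beta\sum_{i<j}\left[2\,\frac{y_i\pa_i-y_j\pa_j}{y_{ij}}
-\frac{y_i+y_j+(\eps_i-\eps_j)y_{ij}}{y_{ij}^2}(1-s_{ij})\right].
\end{align*}
Comparing with (\ref{hi}), we obtain
\begin{equation}
H_I=D-\shalf[d_I,D]-\kappa\,d_I .
\label{key}
\end{equation}

Before solving (\ref{key}), we collect what is needed from the $A_{N-1}$
case. The Dunkl and Cherednik operators
\begin{equation}
\nabla_i=\pa_i+\beta\sum_{j\ne i}\frac{1-s_{ij}}{y_{ij}},\qquad
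Y_i=y_i\nabla_i+\beta\sum_{j>i}s_{ij}
\end{equation}
form two commuting families. One has $d=\sum_i\nabla_i$ and
$D=\sum_i(Y_i+h/2)^2-E_0$~\cite{BGHP}. We shall use the following facts.

(a) The nonsymmetric Jack polynomials $\Psi_\eta$,
$\eta\in{\mathbb Z}_{\ge0}^N$, are a homogeneous basis of ${\mathbb C}[y]$
on which the $Y_i$ are diagonal. If $\la$ is the decreasing rearrangement of
$\eta$, the eigenvalues $\bar\eta_i$ are a permutation of the numbers
$\la_j+\beta(N-j)$, and $\bar\eta_i\ge\eta_i$~\cite{Op,KS}.

(b) The span $V_\la$ of the $\Psi_\eta$ with a given $\la$ is stable under
permutations. Its symmetric elements are the multiples of the monic Jack
polynomial $J_\la$~\cite{KS}.

(c) $y_N\Psi_\eta(y_N,y_1,\dots,y_{N-1})
=\Psi_{(\eta_2,\dots,\eta_N,\eta_1+1)}(y)$~\cite{KS}.

(d) The bilinear form $\langle F,G\rangle=F(\nabla)G|_{y=0}$ is symmetric
and nondegenerate. Under it $y_i$ is adjoint to $\nabla_i$, and $s_{ij}$ is
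self-adjoint~\cite{D}.

To the box $s$ in row $i$ and column $j$ we attach the number
\begin{equation}
u(s)=j-\shalf+\rho_i>0 .
\end{equation}
By (a), $D$ acts on $V_\la$ as the scalar
\begin{equation}
E_\la=\sum_i(\la_i+\rho_i)^2-E_0=2\sum_{s\in\la}u(s).
\label{en}
\end{equation}
By (b) and (c), multiplication by $y_i$ adds one box to $\la$. By (d) the
$Y_i$ and $D$ are self-adjoint, so different $V_\la$ are orthogonal. It
follows that {\em each $\nabla_i$ removes one box}: it maps $V_\la$ into the
sum of the $V_\mu$ with $\mu$ equal to $\la$ less a corner.

We now return to (\ref{key}) and first dispose of the odd sectors. For
$K=\{i+1,\dots,N\}$ the definition of $\nabla_i$ gives
$[\nabla_i,y_K]=-\beta\sum_{j\in K}y_{K\setminus\{j\}}s_{ij}$, and hence
$y_iy_K\nabla_i\nabla_K=Y_i\,y_K\nabla_K$. By induction,
\begin{equation}
y_I\nabla_I=\prod_{i\in I}Y_i\qquad\mbox{for }I=\{N-l+1,\dots,N\}.
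\label{zi}
\end{equation}
Thus $y_I\nabla_I$ commutes with $D$. This holds for every $I$, since $D$
commutes with permutations. Moreover $d_I\,y_I\nabla_I=y_I\nabla_I\,d$,
because $d$ commutes with the $\nabla_i$. From (\ref{key}) we conclude that
\begin{equation}
H_I\;y_I\nabla_I=y_I\nabla_I\;H_\emptyset .
\label{odd}
\end{equation}
An even eigenfunction $\Phi$ therefore has the partners $w_I\nabla_I\Phi$
with the same energy.\footnote{For $N=1$ this is the familiar pairing of a
Jacobi polynomial with its derivative~\cite{KB}.}

To treat the even sector, we fix $\la$ and work in the space
$M_\la=\bigoplus_{\mu\subset\la}V_\mu$, which is stable under $D$ and the
$\nabla_i$. Put
\begin{equation}
d_1=\shalf[d,D],\qquad d_2=\shalf[d_1,D].
\end{equation}
By (\ref{en}), the component of $d_n$ that removes the box $s$ is $u(s)^n$
times that of $d$. We define
\begin{equation}
K_0=D-d,\qquad K(\xi,\xi')=D-d_2-(\xi+\xi')d_1-\xi\xi'd .
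\end{equation}
The operators $K_0$, $H_\emptyset$ and $K(\xi,\xi')$ differ only in the
weight of a removed box, which is $1$, $u+\kappa$ and $(u+\xi)(u+\xi')$,
respectively. These weights can be changed by the diagonal operator
\begin{equation}
A(\xi)\big|_{V_\mu}=[\xi]_{\la/\mu},\qquad
[\xi]_{\la/\mu}\equiv\prod_{s\in\la/\mu}\big(u(s)+\xi\big).
\label{aa}
\end{equation}
Indeed, comparing components, we have for all values of the parameters
\begin{equation}
A(\kappa)K_0=H_\emptyset A(\kappa),\qquad
A(\xi)A(\xi')K_0=K(\xi,\xi')A(\xi)A(\xi').
\label{move1}
\end{equation}

The second ingredient is the operator
\begin{equation}
\Gamma_t=\prod_i(1-\nabla_i)^t=e^{t\ell},\qquad
\ell=-\sum_{n>0}\frac{\pi_n}{n},\qquad \pi_n=\sum_i\nabla_i^n ,
\end{equation}
whose expansion terminates on polynomials. We claim that it reverses the
signs of the parameters:
\begin{equation}
\Gamma_{\xi+\xi'}\,K(-\xi,-\xi')=K(\xi,\xi')\,\Gamma_{\xi+\xi'} .
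\label{move2}
\end{equation}
This is a consequence of the Virasoro algebra. Let $p_n=\sum_iy_i^n$, which
is adjoint to $\pi_n$. It commutes with the exchange terms of (\ref{dd}), so
that $[D,p_n]=2ne_n$ with
\begin{align}
e_n&=\sum_i\Big(y_i^{n+1}\pa_i+\frac{n+h}{2}y_i^n\Big)
+\beta\sum_{i<j}\frac{y_i^{n+1}-y_j^{n+1}}{y_{ij}}\nonumber\\
&=\Omega^{-1}\sum_i\Big(y_i^{n+1}\pa_i+\frac{n+1}{2}y_i^n\Big)\Omega ,
\end{align}
where $\Omega=\prod_iy_i^{(h-1)/2}\prod_{i<j}|y_{ij}|^\beta$. The second
form shows that $[e_m,e_n]=(n-m)e_{m+n}$ and $[e_1,p_n]=np_{n+1}$. Denoting
the adjoint of $e_n$ by $L_n$, we obtain for $m,n>0$
\begin{equation}
[\pi_n,D]=2nL_n,\qquad [\pi_n,L_1]=n\pi_{n+1},\qquad
[L_m,L_n]=(m-n)L_{m+n}.
\label{vir}
\end{equation}
In particular $d=\pi_1$ and $d_1=L_1$. The Jacobi identity then gives
\[
[\pi_n,d_2]=\shalf\big[[\pi_n,L_1],D\big]+\shalf\big[L_1,[\pi_n,D]\big]
=n(n+1)L_{n+1}+n(1-n)L_{n+1}=2nL_{n+1}.
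\]
The sum over $n$ in $\ell$ telescopes, and
\begin{equation}
[\ell,D-d_2]=-2\sum_{n>0}(L_n-L_{n+1})=-2d_1,\qquad
[\ell,d_1]=-\sum_{n>1}\pi_n .
\end{equation}
The last expression commutes with $\ell$. Hence
\begin{align*}
\Gamma_t(D-d_2)\Gamma_t^{-1}&=D-d_2-2td_1-t^2[\ell,d_1],\\
\Gamma_t\,(td_1)\,\Gamma_t^{-1}&=td_1+t^2[\ell,d_1].
\end{align*}
Adding these with $t=\xi+\xi'$, and noting that $d$ commutes with
$\Gamma_t$, we get (\ref{move2}).

For $\xi,\xi'>0$ the operators $A(\xi)$ and $A(\xi')$ are invertible, and we
may define
\begin{equation}
Q(\xi,\xi')=A(\xi)^{-1}A(\xi')^{-1}\,\prod_i(1-\nabla_i)^{\xi+\xi'}\,
A(-\xi)A(-\xi').
\label{qq}
\end{equation}
By (\ref{move1}) and (\ref{move2}), $Q$ commutes with $K_0$. It preserves
each $M_\mu$, and its diagonal component on $V_\mu$ is the scalar
\begin{equation}
q_\mu(\xi,\xi')=\prod_{s\in\la/\mu}
\frac{(u(s)-\xi)(u(s)-\xi')}{(u(s)+\xi)(u(s)+\xi')} .
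\label{eig}
\end{equation}
Since $u(s)>0$, we have $E_\nu<E_\mu$ for $\nu\subsetneq\mu$. Each
$\Psi\in V_\mu$ is therefore the top component of exactly one solution
$\chi(\Psi)\in M_\mu$ of $K_0\chi=E_\mu\chi$. This uniqueness implies
\begin{equation}
Q(\xi,\xi')\chi(\Psi)=q_\mu(\xi,\xi')\chi(\Psi),
\label{spec}
\end{equation}
even if unrelated diagrams have equal energies. The vectors $\chi$ span
$M_\la$, so the $Q$'s commute with each other.\footnote{Thus $Q$ is a Baxter
operator; see ref.~\cite{KMS} for $A_{N-1}$ type. On symmetric polynomials,
(\ref{spec}) is in substance a $q\to1$ form of the multivariate
$q$-Saalsch\"utz sum of Rains~\cite{R}. The new points here are its validity
without symmetry and the choice of parameters that follows.}

We can now write down the eigenfunctions. Let $\xi_1,\dots,\xi_k$ be the
values of $u(s)$ at the corners of $\la$, in any order. Put
$m=\lceil k/2\rceil$, and for odd $k$ let $\xi_{k+1}$ be any positive
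number. Every $\mu\subsetneq\la$ misses at least one corner of $\la$. By
(\ref{eig}), the product of the $m$ operators $Q(\xi_{2j-1},\xi_{2j})$ then
annihilates all vectors $\chi$ belonging to such $\mu$, while $q_\la=1$. For
$\Psi\in V_\la$ the difference $\Psi-\chi(\Psi)$ is a sum of these lower
vectors, so the product maps $\Psi$ to $\chi(\Psi)$. Using (\ref{move1}) and
(\ref{odd}), we arrive at our main result: {\em for every $\Psi\in V_\la$
and every $I$, the function}
\begin{equation}
f=w_I\nabla_I\,\Phi[\Psi],\qquad
\Phi[\Psi]=A(\kappa)\,Q(\xi_{2m-1},\xi_{2m})\cdots Q(\xi_1,\xi_2)\,\Psi
\label{main}
\end{equation}
{\em satisfies $Hf=E_\la f$. The corresponding wave function (\ref{psi}) has
the energy $\sum_i(\la_i+\rho_i)^2$.}

These solutions are complete. Take $I$ as in (\ref{zi}). By (c), the ideal
$y_I{\mathbb C}[y]$ has as a basis the $\Psi_\eta$ with $\eta_i\ge1$ for all
$i\in I$. For such $\eta$, the term of highest degree in
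$y_I\nabla_I\Phi[\Psi_\eta]$ is $\prod_{i\in I}\bar\eta_i\cdot\Psi_\eta$,
which is nonzero by (a). These functions therefore form a basis of the
ideal. The other sets $I$ are reached by permutations.

Let us next express the spinless states by the collective field. All factors
of $\Phi$ commute with permutations, so $\Phi[J_\la]$ is the required
symmetric eigenfunction. We regard $J_\la$ as a polynomial in independent
variables $p_n$. It is the image of the singular vector used in
ref.~\cite{KO}, except that the boson is now attached to $\sum_iy_i^n$. The
power sums $\tilde p_n=2\sum_i\cos n\theta_i$ of that paper are related to
ours by
\begin{equation}
p_n=\frac1{4^n}\left[N\binom{2n}{n}
+\sum_{l=1}^n(-1)^l\binom{2n}{n-l}\tilde p_l\right].
\end{equation}
The $J_\mu$ are orthogonal for the Fock product $\langle\ ,\ \rangle_F$, in
which $p_n$ is adjoint to $(n/\beta)\pa/\pa p_n$~\cite{M}. It is related to
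the form in (d) by~\cite{BF,OO}
\begin{equation}
\frac{\langle J_\mu,J_\mu\rangle}{\langle J_\mu,J_\mu\rangle_F}
=\prod_{(i,j)\in\mu}\big(N\beta+j-1-\beta(i-1)\big)
=[\kappa_0]_{\mu/\emptyset},\qquad \kappa_0=\beta-\frac{h+1}{2}.
\end{equation}
Taking the adjoint of $p_n$ in both products, we find on symmetric
polynomials
\begin{equation}
\pi_n=A(\kappa_0)\,\frac n\beta\frac{\pa}{\pa p_n}\,A(\kappa_0)^{-1}.
\label{pin}
\end{equation}
Up to this conjugation, $\Gamma_t$ is thus the annihilation half of a vertex
operator, which shifts every $p_n$ by $-t/\beta$.

The matrix elements of such a shift are the skew Jack functions
$J_{\nu/\mu}[c]$ evaluated at $p_1=p_2=\cdots=c$~\cite{M}:
\[
J_\nu(p_1+c,p_2+c,\dots)=\sum_{\mu\subset\nu}J_{\nu/\mu}[c]\,J_\mu .
\]
Eq.~(\ref{main}) then becomes $\Phi[J_\la]=\sum_{\mu\subset\la}C_\mu J_\mu$
with
\begin{align}
C_\mu=[\kappa]_{\la/\mu}[\kappa_0]_{\la/\mu}
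\sum_{\la=\nu_0\supset\cdots\supset\nu_m=\mu}\ \prod_{j=1}^m\,
&J_{\nu_{j-1}/\nu_j}\Big[-\frac{\xi_{2j-1}+\xi_{2j}}{\beta}\Big]\nonumber\\
&\times\frac{[-\xi_{2j-1}]_{\la/\nu_{j-1}}\,[-\xi_{2j}]_{\la/\nu_{j-1}}}
{[\xi_{2j-1}]_{\la/\nu_j}\,[\xi_{2j}]_{\la/\nu_j}} .
\label{coef}
\end{align}
The number of particles enters only as a parameter. For $k\le2$, that is,
for all Virasoro and $W_3$ singular vectors at any level, no intermediate
diagram remains:
\begin{equation}
C_\mu=\frac{[\kappa]_{\la/\mu}[\kappa_0]_{\la/\mu}}
{[\xi_1]_{\la/\mu}[\xi_2]_{\la/\mu}}\;
J_{\la/\mu}\Big[-\frac{\xi_1+\xi_2}{\beta}\Big].
\label{two}
\end{equation}
For $k=2$ the bulk branching rule~\cite{R} gives a sum of such skew values
over an intermediate diagram. We note that a skew value is in general not a
simple product, in contrast to the factors in the longer chains of
Okounkov's formula.

No shorter product of the operators (\ref{qq}) can give the eigenfunction.
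To see this, let $\mu$ be $\la$ less a corner $s$. The component of $dJ_\la$
along $J_\mu$ is nonzero, by (\ref{pin}) and the Pieri rule~\cite{M}. Hence
$J_\la$ has a nonzero component along $\chi(J_\mu)$, and by (\ref{eig}) it
is removed only if some parameter equals $u(s)$. The $k$ corners have
distinct values of $u$, so at least $k$ parameters are needed.

The construction of $\chi$ used only (\ref{vir}), the eigenvalues (\ref{en})
and the fact that $\pi_1$ removes one box; the higher $\pi_n$ are generated
from $\pi_1$ by (\ref{vir}). It therefore applies to a whole Fock module of
$W_r\times U(1)$, with none of the bosons discarded. Take $r$ sets of
variables $p_n^a$, write $\pa_n^a=\pa/\pa p_n^a$, and put
$\pi_n=(n/\beta)\sum_a\pa_n^a$ and
\begin{align}
D={}&\sum_a\sum_{n,l>0}\Big(nl\,p^a_{n+l}\pa_n^a\pa_l^a
+\beta(n+l)\,p_n^ap_l^a\pa^a_{n+l}\Big)\nonumber\\
&+\sum_a\sum_{n>0}\big(2u_a+(1-\beta)(n-1)\big)n\,p_n^a\pa_n^a
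+2(1-\beta)\sum_{a<b}\sum_{n>0}n^2p_n^a\pa_n^b .
\end{align}
For generic momenta $u_a$, the eigenvectors of $D$ are labelled by $r$ Young
diagrams. The eigenvalues are $2\sum_su(s)$, where
$u(s)=u_a+j-1-\beta(i-1)$ for the box $(i,j)$ of the $a$-th diagram, and
$\pi_1$ removes one box~\cite{SV}. The first relation in (\ref{vir}) now
gives
\[
L_n=\sum_a\left[\sum_{l=1}^{n-1}\frac{l(n-l)}{2\beta}\pa_l^a\pa^a_{n-l}
+\sum_{l>0}(n+l)p_l^a\pa^a_{n+l}
+\Big(u_a+(1-\beta)\frac{(2a-1)n-1}{2}\Big)\frac n\beta\pa_n^a\right].
\]
This is a sum of Virasoro generators of free bosons with background charges,
so the other two relations hold as well. With $\Gamma_t=e^{t\ell}$ and
$A(\kappa)$ replaced by $A(\kappa)A(\kappa_0)$, our formula for $\Phi$ thus
gives all eigenvectors of $K(\kappa,\kappa_0)$, the corners being taken from
all $r$ diagrams. For $r=1$ and $u_1=\rho_1+\shalf$ this operator is the
spinless $BC_N$ Hamiltonian, by (\ref{pin}).

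As an illustration we give one example at each of the first three levels,
for general couplings. We write $u=\rho_1+\shalf$ for the value at the first
box. Each state is followed by its excitation energy.

{\bf level 1}, $\la=(1)$
\begin{equation}
\Phi[y_i]=y_i-\frac{u+\kappa}{2u}\ ;\qquad 2u .
\end{equation}
Its odd partner is $\sin\theta_i$.

{\bf level 2}, $\la=(1,1)$
\begin{equation}
\Phi[y_1y_2]=y_1y_2-c\,(y_1+y_2)+c\,\frac{u+\kappa}{2u-\beta}\ ;
\qquad 4u-2\beta ,
\end{equation}
where $c=(u-\beta+\kappa)/(2u-2\beta)$. Its odd partners include
$(y_2-c)\sin\theta_1$ and $\sin\theta_1\sin\theta_2$.

{\bf level 3}, $\la=(2,1)$

\noindent
Here $\xi_1=u+1$, $\xi_2=u-\beta$ and
$J_{21}=(\beta p_1^3+(1-\beta)p_1p_2-p_3)/(1+2\beta)$. Let $z_0,z_1,z_2$ be
the values of $(x+\kappa)(x+\kappa_0)$ at $x=u,\xi_1,\xi_2$. A single shift
of $J_{21}$ in (\ref{two}) gives
\begin{align}
\Phi[J_{21}]={}&J_{21}-\frac{z_2}{2\beta\xi_2}J_2
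-\frac{(2+\beta)z_1}{(1+\beta)(1+2\beta)\xi_1}J_{11}\nonumber\\
&+\frac{z_1z_2\,\big(2\beta(3u+1-\beta)J_1-z_0\big)}
{4\beta^2(1+2\beta)\,\xi_1\xi_2(\xi_1+\xi_2)}\ ;\qquad 6u+2-2\beta .
\end{align}

In conclusion, the triangular problem that connects the $A_{N-1}$ and $BC_N$
models has the closed solution (\ref{main}), for arbitrary internal states.
Its only input is the set of $A_{N-1}$ eigenfunctions. The number of
operators is fixed by the corners of the Young diagram alone, and in the
spinless case each of them is a vertex operator between diagonal factors,
acting on the original singular vector.

\begin{thebibliography}{99}
\bibitem{CS} F. Calogero, J. Math. Phys. {\bf 12} (1971) 419;
B. Sutherland, Phys. Rev. {\bf A4} (1971) 2019; {\bf A5} (1972) 1372.
\bibitem{M} I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials},
2nd ed. (Oxford, 1995), Ch.~VI.
\bibitem{AMOS} H. Awata, Y. Matsuo, S. Odake and J. Shiraishi,
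Nucl. Phys. {\bf B449} (1995) 347;
K. Mimachi and Y. Yamada, Comm. Math. Phys. {\bf 174} (1995) 447.
\bibitem{OP} M. A. Olshanetsky and A. M. Perelomov,
Phys. Rep. {\bf 94} (1983) 313.
\bibitem{KO} M. Kojima and N. Ohta, hep-th/9603070.
\bibitem{BO} R. J. Beerends and E. M. Opdam,
Trans. Amer. Math. Soc. {\bf 339} (1993) 581.
\bibitem{DLM} J. F. van Diejen, L. Lapointe and J. Morse,
Compositio Math. {\bf 140} (2004) 255.
\bibitem{O} A. Okounkov, Transform. Groups {\bf 3} (1998) 181;
T. H. Koornwinder, S\'em. Lothar. Combin. {\bf 72} (2015) B72a.
\bibitem{R} E. M. Rains, Transform. Groups {\bf 10} (2005) 63,
math/0112035, Sections 3 and 4.
\bibitem{Y} T. Yamamoto, Phys. Lett. {\bf A208} (1995) 293;
D. Bernard, V. Pasquier and D. Serban, Europhys. Lett. {\bf 30} (1995) 301.
\bibitem{EFGR} A. Enciso, F. Finkel, A. Gonz\'alez-L\'opez and
M. A. Rodr\'{\i}guez, hep-th/0406054.
\bibitem{BTW} L. Brink, A. Turbiner and N. Wyllard,
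J. Math. Phys. {\bf 39} (1998) 1285.
\bibitem{Op} E. M. Opdam, Acta Math. {\bf 175} (1995) 75.
\bibitem{S} S. Sahi, Duke Math. J. {\bf 101} (2000) 77.
\bibitem{BF} T. H. Baker and P. J. Forrester,
Duke Math. J. {\bf 95} (1998) 1.
\bibitem{BGHP} D. Bernard, M. Gaudin, F. D. M. Haldane and V. Pasquier,
J. Phys. {\bf A26} (1993) 5219.
\bibitem{KS} F. Knop and S. Sahi, Invent. Math. {\bf 128} (1997) 9,
q-alg/9610016, Sections 2--4.
\bibitem{D} C. F. Dunkl, Canad. J. Math. {\bf 43} (1991) 1213.
\bibitem{KB} T. H. Koornwinder and F. Bouzeffour, arXiv:1006.1140.
\bibitem{KMS} V. B. Kuznetsov, V. V. Mangazeev and E. K. Sklyanin,
math/0306242.
\bibitem{OO} A. Okounkov and G. Olshanski,
Math. Res. Lett. {\bf 4} (1997) 69.
\bibitem{SV} O. Schiffmann and E. Vasserot,
Publ. Math. IH\'ES {\bf 118} (2013) 213;
D. Maulik and A. Okounkov, Ast\'erisque {\bf 408} (2019);
A. Morozov and A. Smirnov, Lett. Math. Phys. {\bf 104} (2014) 585.
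\end{thebibliography}

\end{document}
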